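\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\h}{H^1_0(\Omega)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\J}{\mathcal{J}_\beta}
\newcommand{\N}{\mathcal{N}_\beta}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}_\beta}

\begin{document}

\title{\Large\bf Boundary spikes and the failure of phase separation for the two-component elliptic system in $\bbr^4$ with Sobolev critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We are concerned with the Gross--Pitaevskii system
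\begin{equation*}
\left\{\aligned&-\Delta u_1=\lambda_1u_1+\mu_1u_1^3+\beta u_2^2u_1&&\text{in }\Omega,\\
&-\Delta u_2=\lambda_2u_2+\mu_2u_2^3+\beta u_1^2u_2&&\text{in }\Omega,\\
&u_1,u_2>0\text{ in }\Omega,\quad u_1=u_2=0&&\text{on }\partial\Omega,\endaligned\right.
\end{equation*}
in a smooth bounded domain $\Omega\subset\bbr^4$, with $\mu_i>0$ and with $\lambda_i>0$ below the first Dirichlet eigenvalue. Chen and Zou proved that, as $\beta\to-\infty$, the least energy solutions either separate or lose one component, and left open whether the second alternative occurs. We show that it occurs in every domain as soon as one of $\lambda_1,\lambda_2$ is small, and we give a necessary and sufficient condition for phase separation. The lost component forms a spike, which moves to a boundary point where the normal derivative of the other component is smallest. Its distance to the boundary is of order $|\beta|^{-1/2}$ and its height is exponential in $|\beta|$; we find both constants. As a by-product, for small $\lambda$ the Brezis--Nirenberg functional in dimension four has no minimizer on the nodal Nehari set.

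\vspace{4mm}\noindent{\bf Keywords:} Elliptic system; Sobolev critical exponent; Phase separation; Boundary spike; Least energy solution.

\section{Introduction}
This paper is devoted to the system
$$
\left\{\aligned&-\Delta u_1=\lambda_1u_1+\mu_1u_1^3+\beta u_2^2u_1&&\text{in }\Omega,\\
&-\Delta u_2=\lambda_2u_2+\mu_2u_2^3+\beta u_1^2u_2&&\text{in }\Omega,\\
&u_1,u_2>0\text{ in }\Omega,\quad u_1=u_2=0&&\text{on }\partial\Omega.\endaligned\right.\eqno{(\mathcal{S}_\beta)}
$$
Here $\Omega\subset\bbr^4$ is a smooth bounded domain, $\mu_1,\mu_2>0$, $\beta<0$ and $0<\lambda_1,\lambda_2<\sigma_1$, where $\sigma_1$ is the first eigenvalue of $-\Delta$ in $\h$.

Systems of this form describe standing waves of a mixture of two Bose--Einstein condensates, and $\beta<0$ means that the condensates repel each other. In dimension four all the cubic terms have the Sobolev critical growth.

Two singular limits have received most of the attention. The first one produces spikes. In the semi-classical limit, Lin and Wei \cite{LW} showed for $N\leq3$ that the spikes of least energy solutions are placed according to their distances from the boundary and from each other. Wu and Zou \cite{WZ} carried this over to $\bbr^4$, for linear terms of the opposite sign and with additional subcritical powers, which their construction needs. For $(\mathcal{S}_\beta)$ itself, Pistoia and Tavares \cite{PT} built spikes at critical points of the Robin function as $\lambda_i\to0$.

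The second limit is $\beta\to-\infty$. In subcritical dimensions the least energy solutions converge to a pair of nontrivial functions with disjoint supports. This is called phase separation; see \cite{CTV,NTTV,SZ}. In dimension four, Chen and Zou \cite{CZ1} proved that $(\mathcal{S}_\beta)$ has a least energy solution for every $\beta<0$. They also proved that along a subsequence of $\beta\to-\infty$ either phase separation takes place or one component tends weakly to zero. For the analogous critical system in dimension $N\geq6$ they ruled out the second alternative \cite{CZ2}; see \cite{FGS} for a recent account. For the cubic system this leaves two questions. {\it Can strong repulsion really remove one of the condensates? If so, where does that condensate go?} We answer both.

We need some definitions. A least energy solution is a solution of $(\mathcal{S}_\beta)$ which attains $c_\beta=\inf_{\N}\J$, where
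\begin{gather*}
\J(\bu)=\sum_{i=1}^2\int_\Omega\Big(\frac12|\nabla u_i|^2-\frac{\lambda_i}2u_i^2-\frac{\mu_i}4u_i^4\Big)-\frac\beta2\int_\Omega u_1^2u_2^2,\\
\N=\{\bu=(u_1,u_2)\in(\h\setminus\{0\})^2\mid\J'(\bu)(u_1,0)=\J'(\bu)(0,u_2)=0\}.
\end{gather*}
Let
$$
Q_\lambda(u)=\frac{\int_\Omega|\nabla u|^2-\lambda u^2}{(\int_\Omega u^4)^{1/2}},\qquad S(\lambda)=\inf_{\h\setminus\{0\}}Q_\lambda .
$$
Then $S=S(0)$ is the Sobolev constant. We abbreviate $Q_i=Q_{\lambda_i}$ and $S_i=S(\lambda_i)$, and we always write $j=3-i$. By \cite{BN}, $0<S_i<S$ and the set
$$
\mathcal{G}_i=\{\omega\in\h\mid\omega>0,\ -\Delta\omega=\lambda_i\omega+\mu_i\omega^3,\ Q_i(\omega)=S_i\}
$$
of ground states is not empty. A pair $\bu$ is {\it segregated} if $u_1,u_2\in\h\setminus\{0\}$ and $u_1u_2=0$. Put
$$
\E(\bu)=\sum_{i=1}^2\frac{Q_i(u_i)^2}{4\mu_i},\qquad m=\inf\{\E(\bu)\mid\bu\text{ is segregated}\},\qquad m_i=\frac{S_i^2}{4\mu_i}+\frac{S^2}{4\mu_j}.
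$$
Finally, let $U_{\delta,\xi}(x)=2\sqrt2\,\delta/(\delta^2+|x-\xi|^2)$. We say that a sequence $\bu_n$ {\it has a spike in the $j$th component} if, for some $\omega\in\mathcal{G}_i$, $\xi_n\in\Omega$ and $\delta_n\to0$,
\begin{equation}\label{spike}
u_{i,n}\to\omega\ \text{ in }\h,\qquad u_{j,n}-\mu_j^{-1/2}U_{\delta_n,\xi_n}\to0\ \text{ in }D^{1,2}(\bbr^4).
\end{equation}

Our first result says that the two alternatives never occur for the same data.

\begin{theorem}\label{thm1}
Let $\beta_n\to-\infty$ and let $\bu_n$ be least energy solutions of $(\mathcal{S}_{\beta_n})$. Then $c_{\beta_n}\to m$, and along a subsequence the following holds.
\begin{enumerate}
\item[$(a)$] If $m$ is attained, then $\bu_n$ converges strongly in $\h^2$ to a segregated pair which attains $m$.
\item[$(b)$] If $m$ is not attained, then $m=m_i=\min\{m_1,m_2\}$ for some $i$, and $\bu_n$ has a spike in the $j$th component.
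\end{enumerate}
\end{theorem}

The second result shows that phase separation fails in every domain.

\begin{theorem}\label{thm2}
Let $\mu_1,\mu_2>0$.
\begin{enumerate}
\item[$(a)$] For every $\Omega$ there is $\lambda_0=\lambda_0(\Omega,\mu_1,\mu_2)>0$ such that $m$ is not attained whenever $\min\{\lambda_1,\lambda_2\}<\lambda_0$.
\item[$(b)$] There are a convex domain $\Omega$ and $\lambda_1=\lambda_2\in(0,\sigma_1)$ for which $m$ is attained.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every smooth bounded domain $\Omega\subset\bbr^4$ and all small $\lambda>0$, the infimum of $I(u)=\int_\Omega\frac12(|\nabla u|^2-\lambda u^2)-\frac14u^4$ on the nodal Nehari set $\{u\mid u^\pm\neq0,\ I'(u)u^\pm=0\}$ equals $\frac14(S(\lambda)^2+S^2)$ and is not attained. In particular, every sign-changing solution of $-\Delta u=\lambda u+u^3$ in $\h$ has energy above this number.
\end{corollary}

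\begin{remark}\label{rem1}\quad
\begin{enumerate}
\item[$(a)$] The nodal Nehari level is attained for all $\lambda\in(0,\sigma_1)$ if $N\geq6$ \cite{CSS}, and for $\lambda$ close to $\sigma_1$ if $N=5$ \cite{RW}. Corollary~\ref{cor} and Proposition~\ref{ball} below show that the restriction $N\geq6$ in the first statement is sharp. A related loss of minimizers in low dimensions, for the second conformal eigenvalue, was found in \cite{PV}.
\item[$(b)$] In \cite{TYZ}, a least energy sign-changing solution for all $N\geq4$ and $\lambda\in(0,\sigma_1)$ is deduced from a phase separation result. If this is understood as a minimizer on the nodal Nehari set, or as a limit of least energy solutions of the system, then it cannot hold for $N=4$ and small $\lambda$. For this reason Proposition~\ref{ball} includes a short independent check in the ball. Our results do not exclude a solution whose energy is least among sign-changing {\it solutions}.
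\item[$(c)$] For a given domain we do not determine the exact set of $(\lambda_1,\lambda_2)$ for which $m$ is attained.
\end{enumerate}
\end{remark}

We now turn to the location and the size of the spike. Let $\nu$ be the outer normal and put
$$
a_i=\inf\{|\partial_\nu\omega(x)|\mid\omega\in\mathcal{G}_i,\ x\in\partial\Omega\}.
$$

\begin{theorem}\label{thm3}
In case $(b)$ of Theorem~\ref{thm1}, let $\omega$ be as in \eqref{spike} and let $p_n$ be a maximum point of $u_{j,n}$. Then, along a subsequence,
\begin{gather}
p_n\to p\in\partial\Omega,\qquad|\partial_\nu\omega(p)|=a_i>0,\qquad|\beta_n|\,{\rm dist}(p_n,\partial\Omega)^2\to\frac{\lambda_j}{2a_i^2},\label{loc1}\\
\frac{\log u_{j,n}(p_n)}{|\beta_n|}\to\frac{2a_i^2}{\lambda_j^2},\qquad\frac{\log(m_i-\mathcal{J}_{\beta_n}(\bu_n))}{|\beta_n|}\to-\frac{4a_i^2}{\lambda_j^2}.\label{loc2}
\end{gather}
If $m_1=m_2$, the surviving index $i$ satisfies $a_i/\lambda_j\leq a_j/\lambda_i$.
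\end{theorem}

Such spikes exist for all values of the parameters, even when they do not have the least energy.

\begin{theorem}\label{thm4}
Let $\lambda_1,\lambda_2\in(0,\sigma_1)$ and $i\in\{1,2\}$. For all sufficiently negative $\beta$, the system $(\mathcal{S}_\beta)$ has a solution $\bu_\beta$ which is a local minimizer of $\J$ on $\N$ and has the following property. Every sequence $\beta_n\to-\infty$ has a subsequence along which $\bu_{\beta_n}$ satisfies \eqref{spike}, \eqref{loc1} and \eqref{loc2}.
\end{theorem}

\begin{remark}\quad
\begin{enumerate}
\item[$(a)$] The spikes of \cite{LW,WZ,PT} stay away from $\partial\Omega$. Ours tends to $\partial\Omega$ in spite of the Dirichlet condition. As in \cite{WZ}, no uniqueness or nondegeneracy of the ground states is assumed.
\item[$(b)$] The uniform H\"older and Lipschitz estimates of \cite{NTTV,SZ} assume a uniform $L^\infty$ bound. By Theorem~\ref{thm4}, in dimension four a bound on the energy does not give such a bound, in any domain.
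\end{enumerate}
\end{remark}

\begin{remark}
Theorem~\ref{thm2} rests on a comparison of two quantities. Giving up a set of measure $\tau$ costs a component at least a power of $\tau$, while the other component gains at most $e^{-c/\sqrt\tau}$ from that set. For Theorem~\ref{thm3} we show that a bubble of size $\delta$ at the point $\xi$ changes the energy by a multiple of
$$
\delta^2\Big(\frac1{2\,{\rm dist}(\xi,\partial\Omega)^2}-\big(\lambda_j-|\beta|\omega(\xi)^2\big)\log\frac1\delta\Big),
$$
to leading order. The main point is to show that the first component cannot reduce the repulsion by making room for the bubble. The idea of placing a bubble where the other component is small comes from the existence proof in \cite{CZ1}. The expansions for a single bubble, collected in the Appendix, follow \cite{BE,FKK,Rey}.
\end{remark}

\noindent{\bf\large Notations.} The letters $C$ and $c$ stand for positive constants. Functions in $\h$ are extended by zero, $|u|_p$ is the $L^p$ norm, and
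\begin{gather*}
\|u\|=|\nabla u|_2,\qquad\|u\|_i^2=\|u\|^2-\lambda_i|u|_2^2,\qquad\kappa=-\beta,\\
d(x)={\rm dist}(x,\partial\Omega),\qquad L=\log(1/\delta).
\end{gather*}
We write $G$ for the inverse of $-\Delta$ with the Dirichlet condition. A function $u\in\h$ is {\it normalized} if $u\geq0$ and $|u|_4=1$; in that case $\|u\|^2\leq Q_\lambda(u)+\sigma_1|\Omega|^{1/2}$. The projected bubble $PU$ and the Robin function $R$ are defined in the Appendix. We often omit the index of a sequence.

\section{The limiting problem}
We first note that
\begin{equation}\label{mle}
m\leq\min\{m_1,m_2\}.
\end{equation}
Indeed, take $u_i\in C_c^\infty(\Omega)$ with $Q_i(u_i)$ close to $S_i$. In a ball disjoint from its support there are functions $u_j$ with $Q_j(u_j)\leq S+o(1)$.

The next lemma measures the cost of vanishing on a set.

\begin{lemma}\label{cost}
Let $0<\lambda<\sigma_1$, and let $u$ be normalized with $q=Q_\lambda(u)\leq S$. Put
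$$
f=\lambda u+qu^3,\qquad z=Gf-u,\qquad M(u)=\int_\Omega f(x)d(x)\,dx .
$$
Then, with constants depending only on $\Omega$,
\begin{equation}\label{cost1}
cM(u)^2\,|\{x\in\Omega\mid u(x)=0\}|\leq\|z\|^2\leq C(q-S(\lambda)).
\end{equation}
Moreover, if $q\leq S-\theta$ with $\theta>0$, then $M(u)\geq c(\Omega,\theta)>0$.
\end{lemma}
\begin{proof}
Let $k=\int u^3z$. Since $u$ and $Gf$ are bounded in $\h$, we have $|k|\leq|z|_4\leq C$. Testing the equation for $z$ with $z$ gives
\begin{equation}\label{der}
\int_\Omega(\nabla u\nabla z-\lambda uz)=qk-\|z\|^2 .
\end{equation}
By H\"older's inequality, $|u+z|_4^2\geq(1+k)^2\geq1+2k$. Hence
$$
S(\lambda)(1+2k)\leq\|u+z\|^2-\lambda|u+z|_2^2\leq q(1+2k)-\|z\|^2,
$$
which is the second inequality in \eqref{cost1}.

The uniform Hopf lemma \cite[Lemma 3.2]{BC} states that $Gf(x)\geq c\,d(x)\int fd$ for $f\geq0$. Thus $z\geq cM(u)d$ on $\{u=0\}$. The first inequality now follows from Hardy's inequality $\int z^2/d^2\leq C\|z\|^2$.

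If $q\leq S-\theta$, then $\lambda|u|_2^2\geq\theta$. So both $\lambda$ and $|u|_2$ are bounded below. If $\int ud$ tended to zero along a sequence, then $u\to0$ in measure, and $|u|_2\to0$ because $|u|_4=1$. This is impossible.
\end{proof}

The gain from a set of small measure is much smaller.

\begin{lemma}\label{gain}
Let $0<\lambda<\sigma_1$, $v\in\h\setminus\{0\}$ and $\tau=|\{v\neq0\}|$. Then, with absolute constants,
$$
S^2-Q_\lambda(v)^2\leq Ce^{-c/(\lambda\sqrt\tau)} .
$$
\end{lemma}
\begin{proof}
We may assume that $\lambda\sqrt\tau$ is small. Let $|B_r|=\tau$. By Schwarz symmetrization and scaling, $Q_\lambda(v)$ is at least the number $S(\lambda r^2)$ for the unit ball. Now apply Lemma~\ref{expo} in the unit ball.
\end{proof}

\begin{proposition}\label{gap}
Fix $\lambda_1,\lambda_2$ and $i$. There is $\eta\in(0,S-S_i)$ such that $\E(\bu)>m_i$ for every segregated pair with $Q_i(u_i)\leq S_i+\eta$.
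\end{proposition}
\begin{proof}
We may assume that $u_i$ is normalized and $\eta\leq(S-S_i)/2$. Let $\tau=|\{u_j\neq0\}|>0$. Lemma~\ref{cost} gives $c\tau\leq Q_i(u_i)-S_i\leq\eta$. By Lemma~\ref{gain}, $\E(\bu)-m_i\geq c\tau-Ce^{-c/\sqrt\tau}$. This is positive if $\eta$ is small.
\end{proof}

When both $\lambda_1$ and $\lambda_2$ are small, cost and gain are both exponentially small, and we need one more fact. Put $e(\lambda)=S-S(\lambda)$.

\begin{lemma}\label{Mlarge}
Let $\lambda\to0^+$ along a sequence, and let $u$ be normalized functions with $S-Q_\lambda(u)\geq\frac13e(\lambda)$. Then $M(u)^2/e(\lambda)\to+\infty$.
\end{lemma}
\begin{proof}
It is enough to argue along a subsequence. Since $\|u\|^2\to S$, Lemma~\ref{lower} applies. It gives $R(\xi)\leq\lambda(L+C)$ and $e(\lambda)\leq C\delta^2L\leq\delta$. By Lemma~\ref{expo}, $\lambda L\leq C$. Therefore $R(\xi)\leq C$, $d(\xi)\geq c$, and $Y=\lambda L-2R(\xi)$ is bounded.

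We use Lemma~\ref{lower} for $u$, and Lemma~\ref{upper} for the test function $PU_{2\delta,\xi}$. They give
$$
\frac{64\pi^2}{S}\delta^2(Y-o(1))\leq e(\lambda)\leq\frac{48\pi^2}{S}\delta^2(Y+o(1)).
$$
Hence $Y\leq o(1)$, and so $e(\lambda)=o(\delta^2)$.

On the other hand, $\sqrt Su-U_{\delta,\xi}\to0$ in $L^4$. By H\"older's inequality this implies $\int_{B_\delta(\xi)}u^3\geq c\delta$. Since $d(\xi)\geq c$, we get $M(u)\geq c\delta$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm2} $(a)$.}
By \eqref{mle}, it suffices to show that $\E(\bu)>\min\{m_1,m_2\}$ for all segregated pairs. Suppose that this fails along a sequence with $\min\{\lambda_1,\lambda_2\}\to0$. We may take $u_1,u_2$ normalized. Put
$$
q_i=Q_i(u_i),\qquad D_i=\frac{S^2-q_i^2}{4\mu_i},\qquad D_i^*=\frac{S^2-S_i^2}{4\mu_i},\qquad D^*=\max\{D_1^*,D_2^*\}.
$$
The assumption reads $D_1+D_2\geq D^*$. After relabelling, $D_1\geq D_2$. With $\tau=|\{u_2\neq0\}|$, we get
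\begin{equation}\label{DD}
D_1\geq\frac{D^*}2,\qquad\frac{q_1^2-S_1^2}{4\mu_1}=D_1^*-D_1\leq D_2\leq Ce^{-c/(\lambda_2\sqrt\tau)} .
\end{equation}
If $\lambda_2\geq c$ along a subsequence, then $D_1^*\geq D_2^*/2\geq c$, so that $\lambda_1\geq c$ as well. This is excluded, and therefore $\lambda_2\to0$. Passing to a subsequence, we have two cases.

{\bf Case 1.} $\lambda_1\geq c>0$.

Then $D_1\geq c$, so $q_1\leq S-c$. Lemma~\ref{cost} gives $q_1^2-S_1^2\geq(q_1-S_1)^2\geq c\tau^2$. The last term in \eqref{DD} is at most $C\lambda_2^4\tau^2$, which is a contradiction.

{\bf Case 2.} $\lambda_1\to0$.

From $D_1\geq D_1^*/2$ we get $S-q_1\geq\frac13e(\lambda_1)$. Since $D_2^*\leq2D_1^*\leq Ce(\lambda_1)$, Lemma~\ref{Mlarge} gives $M(u_1)^2/D_2^*\to+\infty$. By Lemma~\ref{cost} and \eqref{DD}, $D_2\geq c\tau M(u_1)^2$. Thus
$$
\frac{D_2}{\tau D_2^*}\to+\infty .
$$
As $D_2\leq D_2^*$, this forces $\tau\to0$. But then \eqref{DD} and Lemma~\ref{expo} yield
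$$
\frac{D_2}{\tau D_2^*}\leq\frac C\tau\exp\Big(-\frac1{\lambda_2}\Big(\frac c{\sqrt\tau}-C\Big)\Big)\to0,
$$
again a contradiction.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.}
Take $\mu_i=1$ and $\lambda_i=\lambda$. On the nodal Nehari set, $I(u)=\E(u^+,u^-)$. Conversely, for every segregated pair, $t_1|u_1|-t_2|u_2|$ belongs to that set for suitable $t_1,t_2>0$. So the infimum is $m$. By \eqref{mle} and the preceding proof, $m=m_1$ and it is not attained.\hfill$\Box$

\medskip
For the ball there is a shorter argument, which also covers $N=5$. It uses only the following result of \cite{FKK} (see also \cite{T}): as $\lambda\to0^+$, for some $K>0$,
\begin{equation}\label{FKK}
\lambda\log e(\lambda)\to-K\quad(N=4),\qquad\lambda^{-3}e(\lambda)\to K\quad(N=5).
\end{equation}
Here $Q_\lambda$, $S(\lambda)$ and $e(\lambda)$ are defined with the exponent $2N/(N-2)$ in place of $4$.

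\begin{proposition}\label{ball}
Let $\Omega$ be a ball in $\bbr^N$, $N\in\{4,5\}$. For small $\lambda>0$, the Brezis--Nirenberg functional has no minimizer on the nodal Nehari set.
\end{proposition}
\begin{proof}
On that set the energy is $\frac1N(Q_\lambda(u^+)^{N/2}+Q_\lambda(u^-)^{N/2})$. As for \eqref{mle}, its infimum is at most $\frac1N(S(\lambda)^{N/2}+S^{N/2})$. Let $E(\lambda)=S^{N/2}-S(\lambda)^{N/2}$. By Schwarz symmetrization of $u^+$ and $u^-$, it suffices to show that
$$
E(t^{2/N}\lambda)+E((1-t)^{2/N}\lambda)<E(\lambda)\qquad\text{for }\tfrac12\leq t<1 .
$$
The function $e$ is convex, being a supremum of affine functions, and $e(0)=0$.

If $N=4$, convexity gives $e(\sqrt t\lambda)\leq\sqrt t\,e(\lambda)$, so that $E(\lambda)-E(\sqrt t\lambda)\geq c(1-t)e(\lambda)$. By \eqref{FKK}, $E(\sqrt{1-t}\,\lambda)=o((1-t)e(\lambda))$ uniformly in $t$.

If $N=5$, convexity and \eqref{FKK} give $\lambda E'(\lambda)/E(\lambda)\to3$ for both one-sided derivatives. So $\lambda^{-5/2}E(\lambda)$ is strictly increasing near $0$, that is, $E(t^{2/5}\lambda)<tE(\lambda)$ for $0<t<1$.
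\end{proof}

\section{The existence result}
We begin by computing $\J$ on $\N$. For $u_1,u_2\neq0$ put
$$
q_i=Q_i(u_i),\qquad b=\frac{\kappa\int_\Omega u_1^2u_2^2}{|u_1|_4^2|u_2|_4^2}.
$$
If $|u_1|_4=|u_2|_4=1$, then
$$
\J(\sqrt{t_1}u_1,\sqrt{t_2}u_2)=\tfrac12(q_1t_1+q_2t_2)-\tfrac14(\mu_1t_1^2+\mu_2t_2^2-2bt_1t_2).
$$
The pair $(\sqrt{t_1}u_1,\sqrt{t_2}u_2)$ lies in $\N$ exactly when $\mu_it_i-bt_j=q_i$ for $i=1,2$. These equations have a positive solution if and only if $b^2<\mu_1\mu_2$, in which case we call $\bu$ {\it admissible}. The solution is
\begin{equation}\label{ti}
t_i=\frac{\mu_jq_i+bq_j}{\mu_1\mu_2-b^2}\geq\frac{q_i}{\mu_i},
\end{equation}
and the corresponding value of $\J$ is
$$
\F(\bu)=\frac{\mu_2q_1^2+2bq_1q_2+\mu_1q_2^2}{4(\mu_1\mu_2-b^2)}.
$$
The functional $\F$ is $C^1$ on admissible pairs and homogeneous of degree zero in each component, and $\F=\J$ on $\N$. Clearly
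\begin{equation}\label{Flow}
\F(\bu)\geq\E(\bu)+\frac{bq_1q_2}{2\mu_1\mu_2},
\end{equation}
and the two sides differ by $O(b^2)$ when $b\to0$ and $q_1,q_2$ stay bounded. Segregated pairs have $b=0$, so $c_\beta\leq m$.

With $\eta$ from Proposition~\ref{gap}, define
$$
c_\beta^{i}=\inf\{\J(\bu)\mid\bu\in\N,\ Q_i(u_i)\leq S_i+\eta\}\geq c_\beta .
$$
We state the following results for $i=1$. The case $i=2$ is symmetric.

\begin{lemma}\label{test}
We have $c^1_\beta<m_1$ for large $\kappa$, and
$$
\liminf_{\kappa\to+\infty}\frac{\log(m_1-c_\beta^1)}\kappa\geq-\frac{4a_1^2}{\lambda_2^2}.
$$
\end{lemma}
\begin{proof}
Fix $\omega\in\mathcal{G}_1$ and $x_0\in\partial\Omega$, and let $a=|\partial_\nu\omega(x_0)|$. By Hopf's lemma, $a>0$. Fix $\ell>2a^2/\lambda_2^2$ and set
$$
s=\frac{\lambda_2}{2a^2},\qquad d=\sqrt{s/\kappa},\qquad\xi=x_0-d\nu(x_0),\qquad\delta=e^{-\ell\kappa}.
$$
Let $B\subset\Omega$ be the ball of radius $\varrho=\kappa^{-1/4}$ tangent to $\partial\Omega$ at $x_0$. Let $PU$ be the projection of $U=U_{\delta,\xi}$ onto $H^1_0(B)$, and let $v=PU/|PU|_4$.

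By \eqref{robinball}, the Robin function of $B$ at $\xi$ is $(1+o(1))\kappa/(4s)$. Lemma~\ref{upper} gives
$$
S\,(Q_2(v)-S)\leq16\pi^2\kappa\delta^2\Big(\frac1{2s}-\lambda_2\ell+o(1)\Big).
$$
Also $Q_2(v)-S\geq-\lambda_2|v|_2^2\geq-C\kappa\delta^2$.

In $B$ we have $|\omega(x)^2-\omega(\xi)^2|\leq C\varrho|x-\xi|$, and $\int_B|x-\xi|U^2\leq C\varrho\delta^2$. Since $\kappa\omega(\xi)^2\to a^2s$ and $0\leq PU\leq U$, formula \eqref{L2} gives
$$
S\kappa\int\omega^2v^2\leq16\pi^2\kappa\delta^2(a^2s\ell+o(1)).
$$
For the pair $(\omega,v)$ we have $q_1=S_1$ and $|\omega|_4^2=S_1/\mu_1$. Hence $bq_1/\mu_1=\kappa\int\omega^2v^2$, and $b=O(\kappa\delta^2)$. It follows that
\begin{align*}
c_\beta^1-m_1\leq\F(\omega,v)-m_1&=\frac S{2\mu_2}\Big(Q_2(v)-S+\kappa\int\omega^2v^2\Big)+O(\kappa^2\delta^4)\\
&\leq\frac{8\pi^2}{\mu_2}\kappa\delta^2\Big(\frac{a^2}{\lambda_2}-\frac{\lambda_2\ell}2+o(1)\Big).
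\end{align*}
The last bracket has a negative limit. So the lower limit in the statement is at least $-2\ell$. Let $\ell$ decrease to $2a^2/\lambda_2^2$, and take the infimum over $\omega$ and $x_0$.
\end{proof}

\begin{lemma}\label{weak}
Let $\beta_n\to-\infty$, and let $\bu_n$ be admissible pairs of normalized functions with $\mathcal{F}_{\beta_n}(\bu_n)\leq C$. Along a subsequence, $u_{i,n}\rightharpoonup w_i$ in $\h$ with $w_1w_2=0$, and
$$
\lim Q_i(u_{i,n})\geq\widetilde q_i:=\min\{Q_i(w_i),S\},
$$
where $Q_i(0)=+\infty$. If equality holds and $\widetilde q_i<S$, then $u_{i,n}\to w_i$ strongly.
\end{lemma}
\begin{proof}
By \eqref{Flow} the sequence is bounded. Since $b$ is bounded, $\int u_{1,n}^2u_{2,n}^2\to0$, and so $w_1w_2=0$. Let $\theta=|w_i|_4^4$. The Brezis--Lieb lemma and the Sobolev inequality give
$$
\lim Q_i(u_{i,n})=\|w_i\|_i^2+\lim\|u_{i,n}-w_i\|^2\geq\widetilde q_i\,(\sqrt\theta+\sqrt{1-\theta})\geq\widetilde q_i .
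$$
If equality holds and $\widetilde q_i<S$, then $\theta=1$, and therefore $\|u_{i,n}-w_i\|\to0$.
\end{proof}

\begin{lemma}\label{local}
In Lemma~\ref{weak}, assume that $Q_1(u_{1,n})\leq S_1+\eta$ and $\mathcal{F}_{\beta_n}(\bu_n)\leq m_1$. Then $u_{1,n}\to\omega/|\omega|_4$ strongly for some $\omega\in\mathcal{G}_1$. Moreover $u_{2,n}\rightharpoonup0$, $\|u_{2,n}\|^2\to S$ and $b\to0$.
\end{lemma}
\begin{proof}
We have $\widetilde q_1\leq S_1+\eta<S$, and $\sum\widetilde q_i^{\,2}/(4\mu_i)\leq m_1$ by \eqref{Flow}. If $\widetilde q_2<S$, then $(w_1,w_2)$ contradicts Proposition~\ref{gap}. So $\widetilde q_2=S$, and hence $\widetilde q_1=S_1$. All the inequalities used must then be equalities. Thus $b\to0$, $Q_2(u_{2,n})\to S$, and $u_{1,n}$ converges strongly to a minimizer $w_1$ of $Q_1$. By the maximum principle $w_1>0$, so $w_2=0$.
\end{proof}

\begin{proposition}\label{exist}
For large $\kappa$, the level $c_\beta^1$ is attained by a solution of $(\mathcal{S}_\beta)$ with $Q_1(u_1)<S_1+\eta$.
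\end{proposition}
\begin{proof}
Let $X$ be the set of admissible pairs with $|u_i|_4=1$, $Q_1(u_1)\leq S_1+\eta$ and $\F(\bu)\leq m_1$. It is closed and bounded. By Lemma~\ref{test}, $\inf_X\F=c_\beta^1<m_1$. By Lemma~\ref{local}, for large $\kappa$ every element of $X$ satisfies
\begin{equation}\label{inner}
q_1\leq S_1+\frac\eta2,\qquad q_1t_1\leq\frac{S_1^2+S^2}{2\mu_1}<\frac{S^2}{\mu_1}.
\end{equation}
Fix such a $\kappa$. The two inequality constraints in $X$ are not active along minimizing sequences. Ekeland's principle gives a minimizing sequence with $\F'\to0$, whose distance from the nonnegative pairs tends to zero.

Let $\mathbf{v}_n\in\N$ be its rescaling by \eqref{ti}. The numbers $t_i$ are bounded above and below, and they make $\J$ stationary with respect to the rescaling. So the chain rule gives $\J'(\mathbf{v}_n)\to0$.

Along a subsequence, $\mathbf{v}_n\rightharpoonup\mathbf{v}$ with $v_1,v_2\geq0$. Let $r_{i,n}=v_{i,n}-v_i$. The functions $v_{j,n}^2r_{i,n}$ tend weakly to zero in $L^{4/3}$. Testing the $i$th equation with $r_{i,n}$ therefore gives
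$$
\|r_{i,n}\|^2=\mu_i|r_{i,n}|_4^4-\kappa\int v_{j,n}^2r_{i,n}^2+o(1)\leq\mu_iS^{-2}\|r_{i,n}\|^4+o(1).
$$
Thus either $r_{i,n}\to0$, or $\lim\|v_{i,n}\|_i^2\geq\lim\|r_{i,n}\|^2\geq S^2/\mu_i$.

For $i=1$ the second possibility contradicts \eqref{inner}, because $\|v_{1,n}\|_1^2=q_1t_1$. For $i=2$ it gives, by \eqref{ti},
$$
c_\beta^1=\tfrac14\lim(\|v_{1,n}\|_1^2+\|v_{2,n}\|_2^2)\geq m_1,
$$
which is false. Hence $\mathbf{v}_n\to\mathbf{v}$ strongly, and $\mathbf{v}\in\N$ is a critical point at the level $c_\beta^1$. It is a classical positive solution by \cite{BK} and the maximum principle.
\end{proof}

\section{The concentration behavior as $\beta\to-\infty$}
The main estimate of the paper is the following counterpart of Lemma~\ref{test}.

\begin{proposition}\label{conc}
Let $\beta_n\to-\infty$, and let $\bu_n$ be solutions of $(\mathcal{S}_{\beta_n})$ with $Q_1(u_{1,n})\leq S_1+\eta$ and $\Delta_n:=m_1-\mathcal{J}_{\beta_n}(\bu_n)\geq0$. Then, along a subsequence, \eqref{spike} holds with $i=1$, and
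\begin{gather}
\Delta_n\leq C\delta^2L,\qquad\frac{2R(\xi)}L+\kappa\,\omega(\xi)^2\leq\lambda_2+o(1),\label{key}\\
c\delta^{-1}\leq u_{2,n}(p_n)\leq C\delta^{-1},\qquad|p_n-\xi|\leq C\delta,\label{max}
\end{gather}
where $p_n$ is any maximum point of $u_{2,n}$. In particular $d(\xi)^2\leq C/\kappa$, $L\geq c\kappa$ and $\Delta_n\leq e^{-c\kappa}$.
\end{proposition}
\begin{proof}
Let $\widehat u=u_{1,n}/|u_{1,n}|_4$ and $v=u_{2,n}/|u_{2,n}|_4$. By Lemma~\ref{local},
$$
u:=(q_1/\mu_1)^{1/2}\,\widehat u\to\omega\in\mathcal{G}_1\quad\text{in }\h,
$$
and Lemma~\ref{lower} applies to $v$. So $v=\alpha(PU+w)$ with $U=U_{\delta,\xi}$ and $\alpha^2\to1/S$. Since $t_1\to S_1/\mu_1$ and $t_2\to S/\mu_2$ by \eqref{ti}, we obtain \eqref{spike}. We divide the rest of the proof into four steps.

{\bf Step 1.} {\it First bounds.}

By \eqref{Flow},
$$
\Delta_n+\frac{q_1^2-S_1^2}{4\mu_1}+\frac{q_2}{2\mu_2}\,\kappa\int u^2v^2\leq\frac{S^2-q_2^2}{4\mu_2}\leq\frac S{2\mu_2}(S-q_2).
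$$
We insert the bound of Lemma~\ref{lower} for $S-q_2$ and obtain
\begin{multline}\label{star}
c\big(\Delta_n+q_1-S_1+\|w\|^2\big)+(1-o(1))\Big(32\pi^2\delta^2R(\xi)+\kappa\int u^2(PU+w)^2\Big)\\
\leq16\pi^2\lambda_2\delta^2(L+C).
\end{multline}
All the terms on the left are nonnegative. With \eqref{robin} this yields
\begin{equation}\label{first}
\Delta_n+(q_1-S_1)+\|w\|^2\leq C\delta^2L,\qquad d(\xi)\geq cL^{-1/2}.
\end{equation}

{\bf Step 2.} {\it A lower bound for the first component.}

Let $f_n=\lambda_1\widehat u+q_1\widehat u^3$ and $z=Gf_n-\widehat u$. By Lemma~\ref{cost} and \eqref{first}, $\|z\|^2\leq C\delta^2L$. Let $\widehat\omega=\omega/|\omega|_4$ and $f=-\Delta\widehat\omega$. The function $f$ is bounded and $f_n\to f$ in measure. Hence $\min\{f_n,f\}\to f$ in $L^5(\Omega)$, and $G\min\{f_n,f\}\to\widehat\omega$ in $C^1(\overline\Omega)$. As $\widehat\omega\geq c\,d$ by Hopf's lemma, it follows that $Gf_n\geq(1-o(1))\widehat\omega$ uniformly in $\Omega$. Consequently
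\begin{equation}\label{ulow}
u\geq(1-o(1))\,\omega-C|z|\qquad\text{in }\Omega .
\end{equation}

{\bf Step 3.} {\it The interaction term.}

Fix a small $\theta>0$ and let $A=\{\delta^{1-\theta}<|x-\xi|<\delta^\theta\}$. By \eqref{first}, $A\subset\Omega$ and $\omega(\xi)\geq cL^{-1/2}$. So $\omega=(1+o(1))\omega(\xi)$ on $A$. By \eqref{phi}, $0\leq U-PU\leq C\delta L$, while $U\geq c\delta^{1-2\theta}$ on $A$. So $PU=(1+o(1))U$ on $A$.

We discard the two sets
$$
A_1=\{x\in A\mid|z|>\theta\omega(\xi)\},\qquad A_2=\{x\in A\mid|w|>\theta U\}.
$$
By Chebyshev's inequality, $|A_1|\leq(\theta\omega(\xi))^{-4}|z|_4^4\leq C_\theta\delta^4L^4$. Since $U^2\leq8\delta^{4\theta-2}$ on $A$,
$$
\int_{A_1}U^2\leq C_\theta\delta^{2+4\theta}L^4=o(\delta^2).
$$
Moreover,
$$
\int_{A_2}U^2\leq\theta^{-2}|A|^{1/2}|w|_4^2\leq C_\theta\delta^{2+2\theta}L=o(\delta^2).
$$
By \eqref{L2}, $\int_AU^2=16\pi^2\delta^2((1-2\theta)L+O(1))$. On $A\setminus(A_1\cup A_2)$ we have, by \eqref{ulow},
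$$
u\,(PU+w)\geq(1-C\theta-o(1))\,\omega(\xi)U .
$$
Since $\theta$ is arbitrary, we conclude that
$$
\int_\Omega u^2(PU+w)^2\geq(1-o(1))\,16\pi^2\omega(\xi)^2\delta^2L .
$$
Insert this into \eqref{star} and divide by $16\pi^2\delta^2L$. This gives \eqref{key}. The last assertions of the proposition follow from \eqref{key}, \eqref{robin} and $\omega\geq c\,d$.

{\bf Step 4.} {\it The maximum point.}

The functions $V_n(y)=\delta u_{2,n}(\xi+\delta y)$ converge to $\mu_2^{-1/2}U_{1,0}$ in $L^4(\bbr^4)$. Since $\beta_n<0$, they are weak subsolutions:
$$
-\Delta V_n\leq(\lambda_2\delta^2+\mu_2V_n^2)V_n\quad\text{in }\bbr^4 .
$$
By the strong convergence, there is $r>0$ such that the $L^4$ norm of $V_n$ on every ball of radius $2r$ is as small as we wish, uniformly in $n$. The Brezis--Kato--Moser iteration \cite{BK} then gives $\sup_{B_r(y)}V_n\leq C\|V_n\|_{L^4(B_{2r}(y))}$ for all $y$. Thus $V_n$ is uniformly bounded and tends to zero at infinity uniformly in $n$. Its limit is not zero, so $\max V_n\geq c$. This proves \eqref{max}.
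\end{proof}

If the limiting problem has a minimizer, the energy gap is much larger than $e^{-c\kappa}$.

\begin{lemma}\label{poly}
If $m$ is attained, then $c_\beta\leq m-c/\kappa$ for large $\kappa$.
\end{lemma}
\begin{proof}
Let $(w_1,w_2)$ be a normalized minimizer, and put $z=G(\lambda_1w_1+Q_1(w_1)w_1^3)-w_1$. Then $z>0$ on $\{w_2>0\}$, so $z\neq0$. By \eqref{der}, the derivative of $Q_1(w_1+tz)$ at $t=0$ is $-2\|z\|^2$. For the pair $(w_1+tz,w_2)$ we have $b\leq C\kappa t^2$. Hence
$$
c_\beta\leq\F(w_1+tz,w_2)\leq m-ct+C\kappa t^2
$$
as long as $t>0$ and $\kappa t^2$ are small. Take $t$ to be a small multiple of $1/\kappa$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm1}.}
Apply Lemma~\ref{weak} to the normalized components of $\bu_n$. We claim that $\sum\widetilde q_i^{\,2}/(4\mu_i)\geq m$. If both $\widetilde q_i<S$, this is the definition of $m$. Otherwise it follows from \eqref{mle}. Since $c_{\beta_n}\leq m$, inequality \eqref{Flow} shows that $c_{\beta_n}\to m$, $b\to0$ and $Q_i(u_{i,n})\to\widetilde q_i$ for $i=1,2$.

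If both $\widetilde q_i<S$, the normalized components converge strongly. By \eqref{ti}, so does $\bu_n$. The limit is segregated and attains $m$.

Suppose instead that $\widetilde q_2=S$; the case $\widetilde q_1=S$ is symmetric. Then $m\leq m_1$ forces $\widetilde q_1=S_1$ and $m=m_1$. In particular $Q_1(u_{1,n})\leq S_1+\eta$ for large $n$, so that
\begin{equation*}
\end{equation*}
\begin{equation}\label{same}
\mathcal{J}_{\beta_n}(\bu_n)=c_{\beta_n}=c^1_{\beta_n}.
\end{equation}
By Proposition~\ref{conc}, $\bu_n$ has a spike in the second component and $m-c_{\beta_n}\leq e^{-c\kappa}$. By Lemma~\ref{poly}, $m$ is not attained.

So the first case occurs only if $m$ is attained, and the second only if it is not.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2} $(b)$.}
Let $B'$ be the unit ball of $\bbr^3$ and $\psi$ its first Dirichlet eigenfunction, with eigenvalue $\pi^2$. Take a smooth bounded convex domain with $B'\times(-T,T)\subset\Omega\subset B'\times\bbr$. Then $\sigma_1>\pi^2$, and we choose $\lambda_1=\lambda_2=\pi^2$.

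Let $u_1$ and $u_2$ be the positive and negative parts of $\psi(x')\sin(\pi x_4/T)$ on $B'\times(-T,T)$. Then $Q_i(u_i)\leq CT^{-3/2}$. For large $T$ we get $m<S^2/(4\max\{\mu_1,\mu_2\})<\min\{m_1,m_2\}$. By Theorem~\ref{thm1}, $m$ is attained.\hfill$\Box$

\section{The locations of the spikes as $\beta\to-\infty$}
It remains to match the bounds of Lemma~\ref{test} and Proposition~\ref{conc}.

\begin{proposition}\label{where}
In Proposition~\ref{conc}, assume that $\mathcal{J}_{\beta_n}(\bu_n)=c^1_{\beta_n}$. Then \eqref{loc1} and \eqref{loc2} hold with $i=1$ along a subsequence.
\end{proposition}
\begin{proof}
Since $d(\xi)\to0$, we may assume that $\xi\to p\in\partial\Omega$. Put
$$
a=|\partial_\nu\omega(p)|>0,\qquad s_n=\kappa\,d(\xi)^2,\qquad\ell_n=L/\kappa .
$$
Then $\omega(\xi)=(a+o(1))d(\xi)$, and $4d(\xi)^2R(\xi)\to1$ by \eqref{robin}. So \eqref{key} becomes
\begin{equation}\label{amgm}
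\frac1{2s_n\ell_n}+a^2s_n\leq\lambda_2+o(1).
\end{equation}
The product of the two terms on the left is $a^2/(2\ell_n)$. By the inequality of arithmetic and geometric means, $\liminf\ell_n\geq2a^2/\lambda_2^2$.

On the other hand, $\Delta_n\leq C\delta^2L$ gives $\kappa^{-1}\log\Delta_n\leq-(2-o(1))\ell_n$. By Lemma~\ref{test}, $\limsup\ell_n\leq2a_1^2/\lambda_2^2$. Since $a\geq a_1$ by definition, we conclude that
$$
a=a_1,\qquad\ell_n\to\frac{2a_1^2}{\lambda_2^2},\qquad\frac{\log\Delta_n}\kappa\to-\frac{4a_1^2}{\lambda_2^2}.
$$
Now the product of the two terms in \eqref{amgm} tends to $\lambda_2^2/4$, while their sum is at most $\lambda_2+o(1)$. Hence both tend to $\lambda_2/2$, and $s_n\to\lambda_2/(2a_1^2)$.

Finally, \eqref{max} and $\delta=o(d(\xi))$ give $p_n\to p$, $d(p_n)/d(\xi)\to1$ and $\log u_{2,n}(p_n)=L+O(1)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm3}.}
Say $i=1$. By \eqref{same}, Proposition~\ref{where} applies and gives \eqref{loc1} and \eqref{loc2}. If $m_1=m_2$, then $m_1-c_{\beta_n}\geq m_2-c^2_{\beta_n}$. Comparing \eqref{loc2} with Lemma~\ref{test} for the index $2$, we get $a_1/\lambda_2\leq a_2/\lambda_1$.\hfill$\Box$

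\medskip
\noindent{\bf Proof of Theorem~\ref{thm4}.}
Take the solutions given by Proposition~\ref{exist}. They are local minimizers on $\N$ because the constraint on $Q_i$ is not active. Now apply Propositions~\ref{conc} and \ref{where}.\hfill$\Box$

\section{Appendix}
Here we collect the facts about a single bubble that were used above. They are essentially contained in \cite{BE,FKK,Rey}. We give proofs because we need them uniformly up to the boundary.

The function $U=U_{\delta,\xi}$ solves $-\Delta U=U^3$ in $\bbr^4$, and $\|U\|^2=|U|_4^4=S^2$. Direct integration gives
\begin{equation}\label{L2}
\int_{\bbr^4}U^3=8\sqrt2\,\pi^2\delta,\qquad\int_{B_r(\xi)}U^2=16\pi^2\delta^2\Big(\log\frac r\delta+O(1)\Big)\quad(r\geq\delta).
\end{equation}
Let $O$ be a smooth bounded domain, $\xi\in O$ and $d={\rm dist}(\xi,\partial O)$. Let $PU$ be the orthogonal projection of $U$ onto $H^1_0(O)$ in $D^{1,2}(\bbr^4)$, and put $\phi=U-PU$ on $\bbr^4$. Let $H(\cdot,\xi)$ be the harmonic function in $O$ with boundary values $|x-\xi|^{-2}$. The Robin function is $R(\xi)=H(\xi,\xi)$. For a ball of radius $\varrho$,
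\begin{equation}\label{robinball}
R(\xi)=\frac{\varrho^2}{d^2(2\varrho-d)^2}.
\end{equation}
Comparison with interior and exterior tangent balls shows that, for $O=\Omega$,
\begin{equation}\label{robin}
R(\xi)\geq c\,d(\xi)^{-2}\ \text{ in }\Omega,\qquad4d(\xi)^2R(\xi)\to1\ \text{ as }d(\xi)\to0 .
\end{equation}

\begin{lemma}\label{upper}
Assume that $d^2R(\xi)\geq c$ and $\delta/d\to0$, where $O$ is allowed to vary. Then
\begin{equation}\label{phi}
0\leq\phi\leq\min\{U,C\delta d^{-2}\},\quad\|\phi\|^2=(32\pi^2+o(1))\delta^2R(\xi),\quad|U\phi|_2=o(\|\phi\|).
\end{equation}
Moreover $|PU|_4^2\to S$, and for $\lambda\geq0$,
$$
|PU|_4^2\,(Q_\lambda(PU)-S)\leq16\pi^2\delta^2\Big((2+o(1))R(\xi)-\lambda\Big(\log\frac d\delta-C\Big)\Big).
$$
\end{lemma}
\begin{proof}
The function $\phi$ is harmonic in $O$ and equals $U$ outside $O$. The maximum principle gives the pointwise bounds, and also $\phi(\xi)=2\sqrt2\,\delta R(\xi)+O(\delta^3d^{-4})$. By orthogonality, $\|\phi\|^2=\int U^3\phi$. The mean value property on $B_d(\xi)$ and \eqref{L2} give
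$$
\int U^3\phi=32\pi^2\delta^2R(\xi)+O(\delta^4d^{-4}).
$$
The pointwise bounds give $\int U^2\phi^2\leq C(\delta/d)^4\log(d/\delta)$. This proves \eqref{phi}.

Next, $\|PU\|^2=S^2-\|\phi\|^2$, and $S^2\geq|PU|_4^4\geq S^2-4\|\phi\|^2$ by convexity. Hence $\|PU\|^2-S|PU|_4^2\leq(1+o(1))\|\phi\|^2$. Finally,
$$
|PU|_2^2\geq\int_{B_d(\xi)}(U^2-2U\phi)\geq16\pi^2\delta^2\Big(\log\frac d\delta-C\Big).
$$
\end{proof}

\begin{lemma}\label{lower}
Let $v$ run through a sequence of normalized functions in $\h$ with $\|v\|^2\to S$, and let $\lambda\geq0$ run through a sequence with limit less than $\sigma_1$. Along a subsequence,
$$
v=\alpha(PU_{\delta,\xi}+w),\qquad\alpha^2\to\frac1S,\qquad\frac\delta{d(\xi)}\to0,\qquad\|w\|\to0,
$$
with $\xi\in\Omega$ and $w\in\h$, and
$$
\alpha^{-2}(S-Q_\lambda(v))\leq16\pi^2\delta^2\big(\lambda(L+C)-(2-o(1))R(\xi)\big)-c\|w\|^2 .
$$
\end{lemma}
\begin{proof}
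By \cite{Lions}, the distance in $D^{1,2}(\bbr^4)$ from $v$ to the multiples of bubbles tends to zero. Taking a nearest point as in \cite{BE}, we write $v=\alpha(U+\zeta)$ with $\|\zeta\|\to0$ and $\Pi\zeta=0$. Here $\Pi$ is the orthogonal projection onto the span of $U$, $\partial_\delta U$ and $\partial_{\xi_k}U$, $1\leq k\leq4$. Since $v$ vanishes outside $\Omega$, we have $\int_{\bbr^4\setminus\Omega}U^4\to0$. As $\Omega$ is smooth and bounded, this forces $\xi\in\Omega$ and $\delta/d(\xi)\to0$.

Put $w=\zeta+\phi\in\h$ and $\rho=\|\zeta\|$. Then $\rho^2=\|w\|^2+\|\phi\|^2$. Taylor's formula and \eqref{phi} give
\begin{equation}\label{taylor}
\alpha^{-2}(\|v\|^2-S)=\rho^2-3\int U^2\zeta^2+o(\rho^2)=\|\phi\|^2+\|w\|^2-3\int U^2w^2+o(\rho^2).
\end{equation}

The first three eigenvalues of $-\Delta h=\gamma U^2h$ in $D^{1,2}(\bbr^4)$ are $\gamma=1,3,6$. The first two eigenspaces span the range of $\Pi$; see \cite{BE,Rey}. Therefore
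\begin{equation}\label{spec}
\int U^2h^2\leq\frac16\|h\|^2+\|\Pi h\|^2\qquad\text{for all }h\in D^{1,2}(\bbr^4),
\end{equation}
and $\|\Pi w\|=\|\Pi\phi\|\leq C|U\phi|_2=o(\rho)$.

We may assume that $w/\rho\rightharpoonup w_0$ in $\h$. Since $\delta\to0$, we have $|Uw_0|_2\to0$ and $\Pi w_0\to0$. Applying \eqref{spec} to $h=w-\rho w_0$, we obtain
$$
3\int U^2w^2\leq\frac12\big(\|w\|^2-\rho^2\|w_0\|^2\big)+o(\rho^2).
$$
By the compact embedding into $L^2(\Omega)$, also $\lambda|w|_2^2\leq\frac\lambda{\sigma_1}\rho^2\|w_0\|^2+o(\rho^2)$. Adding the two bounds,
\begin{equation}\label{coer}
3\int U^2w^2+\lambda|w|_2^2\leq\max\Big\{\frac12,\frac\lambda{\sigma_1}\Big\}\|w\|^2+o(\rho^2).
\end{equation}

Finally, $|PU|_{4/3}\leq C\delta$, so that by \eqref{L2}
$$
|PU+w|_2^2\leq16\pi^2\delta^2(L+C)+C\delta\|w\|+|w|_2^2 .
$$
The conclusion follows from this, \eqref{taylor}, \eqref{coer}, \eqref{phi} and Young's inequality.
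\end{proof}

\begin{lemma}\label{expo}
For small $\lambda>0$ we have $e^{-C/\lambda}\leq S-S(\lambda)\leq e^{-c/\lambda}$, with constants depending on $\Omega$.
\end{lemma}
\begin{proof}
This is a weak form of \eqref{FKK}. For the first inequality, use Lemma~\ref{upper} with a fixed $\xi$ and $\delta=e^{-3R(\xi)/\lambda}$. For the second, apply Lemma~\ref{lower} to minimizers of $Q_\lambda$ as $\lambda\to0$. It gives $\lambda(L+C)\geq R(\xi)\geq c$ and $S-S(\lambda)\leq C\delta^2L\leq\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, {\it J. Funct. Anal.,} {\bf100}(1991), 18--24.

\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions, {\it Boll. Unione Mat. Ital. B (8),} {\bf1}(1998), 223--262.

\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, {\it J. Math. Pures Appl.,} {\bf58}(1979), 137--151.

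\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, {\it Comm. Pure Appl. Math.,} {\bf36}(1983), 437--477.

\bibitem{CSS} G. Cerami, S. Solimini, M. Struwe, Some existence results for superlinear elliptic boundary value problems involving critical exponents, {\it J. Funct. Anal.,} {\bf69}(1986), 289--306.

\bibitem{CZ1} Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent, {\it Arch. Ration. Mech. Anal.,} {\bf205}(2012), 515--551.

\bibitem{CZ2} Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent: higher dimensional case, {\it Calc. Var. PDEs,} {\bf52}(2015), 423--467.

\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, Nehari's problem and competing species systems, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire,} {\bf19}(2002), 871--888.

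\bibitem{FGS} H. Fan, L. Giaretto, N. Soave, On least energy solutions for a critical nonlinear Schr\"odinger system with $K$-wise interaction: the competitive case, arXiv:2611.24828.

\bibitem{FKK} R. L. Frank, T. K\"onig, H. Kova\v{r}\'{\i}k, Energy asymptotics in the Brezis--Nirenberg problem: the higher-dimensional case, {\it Math. Eng.,} {\bf2}(2020), 119--140.

\bibitem{LW} T.-C. Lin, J. Wei, Spikes in two coupled nonlinear Schr\"odinger equations, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire,} {\bf22}(2005), 403--439.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, {\it Rev. Mat. Iberoamericana,} {\bf1}(1985), 145--201.

\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini, G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, {\it Comm. Pure Appl. Math.,} {\bf63}(2010), 267--302.

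\bibitem{PT} A. Pistoia, H. Tavares, Spiked solutions for Schr\"odinger systems with Sobolev critical exponent: the cases of competitive and weakly cooperative interactions, {\it J. Fixed Point Theory Appl.,} {\bf19}(2017), 407--446.

\bibitem{PV} B. Premoselli, J. V\'etois, Nonexistence of minimizers for the second conformal eigenvalue near the round sphere in dimensions 3 to 10, preprint, 2024.

\bibitem{Rey} O. Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, {\it J. Funct. Anal.,} {\bf89}(1990), 1--52.

\bibitem{RW} P. Roselli, M. Willem, Least energy nodal solutions of the Brezis--Nirenberg problem in dimension $N=5$, {\it Commun. Contemp. Math.,} {\bf11}(2009), 59--69.

\bibitem{SZ} N. Soave, A. Zilio, Uniform bounds for strongly competing systems: the optimal Lipschitz case, {\it Arch. Ration. Mech. Anal.,} {\bf218}(2015), 647--697.

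\bibitem{T} F. Takahashi, On the location of blow up points of least energy solutions to the Brezis--Nirenberg equation, {\it Funkcial. Ekvac.,} {\bf47}(2004), 145--166.

\bibitem{TYZ} H. Tavares, S. You, W. Zou, Least energy positive solutions of critical Schr\"odinger systems with mixed competition and cooperation terms: the higher dimensional case, {\it J. Funct. Anal.,} {\bf283}(2022), 109497.

\bibitem{WZ} Y. Wu, W. Zou, Spikes of the two-component elliptic system in $\bbr^4$ with Sobolev critical exponent, arXiv:1804.00400.
\end{thebibliography}
\end{document}
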